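\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem*{warning}{Warning}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\gHom}{\underline{\on{RHom}}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\MF}{\on{MF}}
\newcommand{\Ku}{\on{Ku}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
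\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bx}{\mathbf{x}}

\title{Decompositions for Fano varieties of lines on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a complete intersection of arbitrary multidegree whose variety of lines $F_1(X)$ is Fano or Calabi--Yau. We construct a semiorthogonal decomposition of $\Db(F_1(X))$ into exceptional objects, copies of the Kuznetsov component of $X$, and one category of matrix factorizations attached to tuples of binary forms. In the Calabi--Yau case only the last component is present, which extends the theorem of Kemboi--Segal on cubic fourfolds to all multidegrees. \par
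The decomposition comes from an analogue of Orlov's theorem for zero loci in $\Gr(2,N)$. Along the way we prove the DK conjecture for an infinite family of nonabelian wall-crossings.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Conventions}
The ground field is $\bbC$. Triangulated categories are dg enhanced, and a subcategory generated by a set of objects is closed under summands.

\subsection{The decompositions}
Let $V$ be a vector space of dimension $N\geq 3$ and let $X\subset\bbP(V)$ be a complete intersection. If $X$ is a cubic or an intersection of two quadrics, a standard flip embeds the derived category of the Fano variety of lines $F_1(X)$ into that of the Hilbert square $X^{[2]}$ \cite{BFR,Shah}. In these two cases there are also predictions for $\Db(F_1(X))$ itself in terms of the Kuznetsov component of $X$ \cite{BFR,BBF}, and Kemboi and Segal have proved the prediction for cubic fourfolds \cite{KS}. \par
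The flips are a phenomenon of low degree, since they depend on a secant line meeting $X$ in at most one further point. Our goal is to show that the decompositions are not: they exist in every multidegree. We obtain them by regarding $F_1(X)$ as a zero locus in $\Gr(2,V)$, and it costs nothing to allow more general zero loci.

\begin{situation}\label{sit}
Let $\cU$ be the tautological subbundle on $\Gr(2,V)$, and take a nonzero bundle
\[\cE=\bigoplus_j \Sym^{d_j}\cU^\vee\otimes\cO(t_j),\qquad d_j,t_j\geq0,\quad d_j+2t_j\geq 2.\]
Let $F$ be the zero locus of a regular section $s$ of $\cE$. The components of $s$ with $t_j=0$ are forms $f_j$ of degree $d_j$, and we assume that they cut out a complete intersection $X\subset \bbP(V)$. If all $t_j$ vanish, then $F=F_1(X)$. No smoothness is assumed. \par
Let $\Pi$ be the multiset of weights of $\cE$, that is, of pairs $(a,b)=(i+t_j,\,d_j-i+t_j)$ with $0\leq i\leq d_j$. Put
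\[m=N-\sum_{\Pi}a,\qquad h=\sum_{\Pi,\ a>b}(a-b),\qquad c=\sum_{\Pi,\ a=b}a,\qquad D=\sum_{t_j=0}d_j .\]
Then $\omega_F\simeq\cO(-m)$, and \emph{we assume that $m\geq0$}. The integers $N+h$ and $m-c$ have the same parity. We set $\epsilon=(m-c)/2$ if they are even and $\epsilon=0$ if they are odd, and
\[K=\Big\lfloor \frac{N+h}{2}\Big\rfloor,\qquad e=m\Big(\Big\lceil\frac{N+h}{2}\Big\rceil-D-1\Big)+\max(\epsilon,0).\]
\end{situation}

Two categories enter the answer. The first is the Kuznetsov component
\[\Ku(X)=\langle\cO_X,\dots,\cO_X(N-D-1)\rangle^\perp\subset\Db(X).\]
For the second, let $U=\bbC^2$, let $E$ be the representation of $G=\GL(U)$ corresponding to $\cE$, and put
\[\bbX=\on{Hom}(U,V)\oplus E^\vee,\qquad \cX=[\bbX/G],\qquad w(x,p)=\langle p,s(x)\rangle .\]
The line bundles $\cO(\pm1)=(\det U^\vee)^{\pm1}$ define semistable loci $\cX^\pm\subset\cX$, and $\cX^+=\Tot(\cE^\vee)$. On the other side we take the category
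\[\cC^-=\big\langle\, \Sym^{k-1}U^\vee(i)\ :\ 1\leq k\leq K,\ i\in\bbZ\,\big\rangle\subset\Db(\cX^-),\]
which is a noncommutative resolution of the GIT quotient in the style of \cite{SVdB}. We let $\cA=\MF(\cC^-)$ be the corresponding category of graded matrix factorizations of $w$; see Section \ref{mfsection}. For $F=F_1(X)$, a point of $E^\vee$ is a tuple of binary forms of degrees $d_j$.

\begin{theorem}\label{main}
In Situation \ref{sit} there is a semiorthogonal decomposition
\[\Db(F)=\langle\,\mathcal{B},\ \cA_\circ\rangle\]
with the following components.
\begin{enumerate}[(a)]
\item The category $\mathcal{B}$ has a semiorthogonal decomposition into $m$ copies of $\Ku(X)$ and $e$ exceptional objects, in some order.
\item If $\epsilon\geq0$, then $\cA_\circ=\cA$. If $\epsilon<0$, then $\cA_\circ$ is the orthogonal in $\cA$ to an exceptional collection of length $-\epsilon$.
\end{enumerate}
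\end{theorem}

\begin{corollary}\label{linescor}
Let $X\subset\bbP^{N-1}$ be a complete intersection of degrees $d_j\geq2$ such that $F_1(X)$ has the expected dimension, and let $m=N-\sum_j\binom{d_j+1}{2}$.
\begin{enumerate}[(a)]
\item If $m>0$, then $\Db(F_1(X))$ decomposes into $m$ copies of $\Ku(X)$, $e$ exceptional objects and $\cA_\circ$.
\item If $m=0$, then $\Db(F_1(X))\simeq\cA_\circ$.
\end{enumerate}
If every $d_j$ is odd, then $\cA_\circ$ is the entire category of graded matrix factorizations of $w$ on $\cX^-$.
\end{corollary}

\subsection{The flips}
Theorem \ref{main} is deduced from a statement which does not involve $s$. Consider the stack
\[\cX_1=\Big[\Big(V\oplus\bigoplus_{t_j=0}\bbC\Big)\Big/\Gm\Big],\]
where $\Gm$ acts with weights $1$ and $-d_j$, and let $\cW_n\subset\Db(\cX_1)$ be generated by $n$ consecutive line bundles $\cO(i)$.

\begin{theorem}\label{flipthm}
Let $\cE$ be as in Situation \ref{sit}. There is a semiorthogonal decomposition
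\[\Db(\cX^+)=\langle\cL,\cC^-_\circ\rangle,\]
linear over the invariant ring $\bbC[\bbX]^G$, in which $\cL$ decomposes into $m$ copies of $\cW_D$ and $e$ exceptional objects. Here $\cC^-_\circ=\cC^-$ if $\epsilon\geq0$, and otherwise $\cC^-_\circ$ is the orthogonal in $\cC^-$ to an exceptional collection of length $-\epsilon$. \par
If $c=0$, then $\cC^-_\circ=\Db(\cX^-)$. In this case $\Db(\cX^-)$ embeds fully faithfully into $\Db(\cX^+)$, and the two are equivalent when $m=0$.
\end{theorem}

The last assertion is what the DK conjecture \cite{BO,Kaw} predicts for the birational map $\cX^+\dashrightarrow\cX^-$.

\begin{remark}\leavevmode
\begin{itemize}
\item The closest earlier result is that of Kemboi and Segal \cite{KS}, who treat $N=6$ and $\cE=\Sym^3\cU^\vee$ by constructing tilting objects on both sides. They identify $\cA$ with $\Sym^2\Ku(X)$, and record that Galkin had proposed using the pair $(\cX,w)$.
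\item For complete intersections in $\bbP(V)$, the analogue of Theorem \ref{main} is due to Orlov \cite{Orlov}. For linear sections of $\Gr(2,V)$ the two quotients are compared in \cite{ADS,RS}, and isotropic Grassmannians of lines are treated in \cite{Kuz}.
\item The window theorems of \cite{HL,BFK,HLS} do not directly compare $\cX^+$ with $\cX^-$. The representation $\bbX$ is not quasi-symmetric, and in general the unstable strata on the two sides do not match. Exceptional collections on projective linear quotients by groups of rank two are studied in \cite{HLK}.
\item We do not treat the case $m<0$, nor linear spaces of dimension greater than one. Our proof depends on the fact that every representation of $\SL_2$ is self-dual.
\end{itemize}
\end{remark}

The proof separates the roles of $\SL_2$ and of the determinant. Following \v{S}penko and Van den Bergh \cite{SVdB}, we first restrict to a strip in the weight lattice. This turns the wall-crossing into one for a $\bbZ$-graded noncommutative ring, to which we apply the duality argument of Orlov \cite{Orlov}, in the form given by Yeung \cite{Y1,Y2} for commutative $\bbZ$-graded rings. That is done in Section \ref{comparesection}. The argument requires truncations of the strip which have finite global dimension, and a description of the difference between two such truncations. These are the main new ingredients, and they are supplied in Section \ref{cutsection}. The key point is that each weight at the end of a truncation can be removed by one of two Koszul complexes which fits inside the strip. Section \ref{examples} contains examples.

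\section{Background}
\subsection{Matrix factorizations}\label{mfsection}
Let an extra copy of $\Gm$ scale $E^\vee$. Then $w$ has weight one, and the equivariant derived category of $\cX$ is linear over $[\bbA^1/\Gm]$.

\begin{warning}
We suppress this extra grading. All subcategories are closed under the grading shift, $\RHom$ denotes the sum over all grading shifts, and ``up to shift'' allows a grading shift. Sections \ref{cutsection} and \ref{comparesection}, through the proof of Theorem \ref{flipthm}, can be read with or without the grading.
\end{warning}

For a category $\cD$ linear over $[\bbA^1/\Gm]$, let $\cD_0$ be the category of modules in $\cD$ over the structure sheaf of the origin. Let $\MF(\cD)$ be the idempotent completion of the quotient of $\cD_0$ by the subcategory generated by free modules. If $\cD$ is the derived category of a smooth quotient stack, this is the graded singularity category of $w^{-1}(0)$, or equivalently the usual category of graded matrix factorizations; compare \cite{Preygel,PT}. \par
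Suppose that $\cD=\langle\cD_1,\cD_2\rangle$, and that $\cD'$ is generated by thick subcategories $\cD_i'\subset\cD_i$. The projection functors preserve $\cD'$, so
\begin{equation}\label{quot}
\cD/\cD'=\langle\cD_1/\cD'_1,\ \cD_2/\cD'_2\rangle .
\end{equation}
The projection functors of a linear decomposition act on $\cD_0$ and preserve free modules. Hence $\MF$ takes linear semiorthogonal decompositions to semiorthogonal decompositions. It takes the category generated by an exceptional object to the graded singularity category of an exterior algebra on one generator, which is $\Db(\bbC)$.

\begin{theorem}[Isik \cite{Isik}]\label{isik}
Let $Z$ be the zero locus of a regular section of a vector bundle $\mathcal V$ on a smooth variety, and equip $\Tot(\mathcal V^\vee)$ with the induced function. Then $\MF(\Db(\Tot\mathcal V^\vee))\simeq\Db(Z)$. The equivalence is linear over the base, and takes the structure sheaf of the zero section to a line bundle, up to shift.
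\end{theorem}

In particular $\MF(\Db(\cX^+))\simeq\Db(F)$. We equip $\cX_1$ with the function $\sum p_jf_j(x)$. The next lemma is a form of Orlov's theorem.

\begin{lemma}\label{rankone}
For $n\geq D$, the category $\cW_n$ decomposes into $n-D$ exceptional objects and $\cW_D$. Moreover $\MF(\cW_D)\simeq\Ku(X)$.
\end{lemma}
\begin{proof}
Let $n>D$ and let $\cO(i)$ be the lowest generator of $\cW_n$. The Koszul resolution of $\cO_{\{p=0\}}(i)$ contains $\cO(i)$ once, and its other terms lie among $\cO(i+1),\dots,\cO(i+D)$. The complex $\RHom(\cO(i'),\cO_{\{p=0\}}(i))$ is $\bbC$ for $i'=i$ and zero for $i'>i$. Thus $\cO_{\{p=0\}}(i)$ is exceptional and $\cW_n=\langle\cO_{\{p=0\}}(i),\cW_{n-1}\rangle$. \par
Beilinson's collection pulls back to a tilting bundle on $\Tot_{\bbP(V)}\bigoplus\cO(-d_j)$, so $\cW_N$ is the derived category of this space. Theorem \ref{isik} gives $\MF(\cW_N)\simeq\Db(X)$, and sends the $N-D$ exceptional objects to consecutive twists of a line bundle.
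\end{proof}

\subsection{Weights and Koszul complexes}
We identify the weight lattice of $G$ with $\bbZ^2$ so that $U^\vee$ has weights $(1,0)$ and $(0,1)$. For $\chi=(\chi_1,\chi_2)$ we write $\bar\chi=(\chi_2,\chi_1)$, and we call $k(\chi)=\chi_1-\chi_2$ the \emph{width} of $\chi$. The coordinate functions on $\bbX$ consist of
\begin{itemize}
\item a set $\bx_1$ of $N$ coordinates of weight $(-1,0)$,
\item a set $\bx_2$ of $N$ coordinates of weight $(0,-1)$, and
\item one coordinate of weight $(a,b)$ for each element of $\Pi$.
\end{itemize}
We denote the last set by $\Pi$ as well, and split it as $\Pi^+\sqcup\Pi^0\sqcup\Pi^-$ according to the sign of $a-b$. Write $\gamma_S$ for the sum of the weights of a set $S$ of coordinates. Put $(\alpha,\beta)=\gamma_{\Pi^+}$ and $\mu=m+c$. Then
\begin{equation}\label{numerics}
h=\alpha-\beta,\qquad N=\alpha+\beta+\mu,\qquad K=\alpha+\lfloor\mu/2\rfloor,\qquad D\leq h\leq K<N.
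\end{equation}
The last inequality holds because $\Pi$ contains a weight with $a\geq b\geq1$, so that $\beta+\mu\geq1$. \par
Let $B\subset G$ be the Borel subgroup with root $(-1,1)$, and let $\pi:[\bbX/B]\to\cX$ be the associated $\bbP^1$-bundle. Let $L_\chi$ be the line bundle on $[\bbX/B]$ with character $\chi-(1,0)$, so that $\omega_\pi=L_{(0,1)}$. Put $P_\chi=R\pi_*L_\chi$. Then
\[P_\chi=\begin{cases}\Sym^{k(\chi)-1}U^\vee(\chi_2)& k(\chi)>0,\\ 0&k(\chi)=0,\\ P_{\bar\chi}[-1]&k(\chi)<0.\end{cases}\]
The bundles $P_\chi$ of positive width generate $\Db(\cX)$ and have no higher Ext groups between them. \par
If a set $I$ of coordinates spans a $B$-submodule, we let $\bbX_I\subset\bbX$ be its vanishing locus and define
\[\cK(I,\chi)=R\pi_*(\cO_{\bbX_I}\otimes L_\chi)\in\Db(\cX).\]
These are the complexes of Weyman used in \cite{SVdB,KS}.

\begin{lemma}\label{koszul}
Let $I\subset J$ span $B$-submodules, and let $k(\psi)>0$.
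\begin{enumerate}[(a)]
\item $\cK(J,\chi)$ is an iterated extension of the objects $\cK(I,\chi+\gamma_S)[|S|]$, one for each $S\subset J\setminus I$. In particular it is an iterated extension of the $P_{\chi+\gamma_S}[|S|]$ for $S\subset J$, which we call its \emph{terms}.
\item $\RHom(P_\psi,\cK(I,\chi))$ is filtered with a one-dimensional factor for each monomial in the coordinates outside $I$ whose weight $\nu$ satisfies $\chi+\nu\in\{\psi,\bar\psi\}$, and no other factors.
\item The same holds for $\RHom(\cK(I,\chi),P_\psi)$, with the condition $\chi+\gamma_I-\nu\in\{\psi,\bar\psi\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), filter the Koszul resolution of $\bbX_J\subset\bbX_I$ by line bundles. For (b), filter the $B$-module $\bbC[\bbX_I]$ by characters and take cohomology on $G/B$. Finally, Grothendieck duality identifies $\cK(I,\chi)^\vee$ with a shift of $\cK(I,(1,1)-\chi-\gamma_I)$, and $P_\psi^\vee=P_{(1,1)-\bar\psi}$. So (c) follows from (b).
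\end{proof}

Let $I_0=\Pi^-\cup\bx_1$ be the set of all coordinates of negative width. Its total weight $\gamma_{I_0}=(\beta-N,\alpha)$ has width $-(N+h)$. We will repeatedly use
\[H_\chi=\cK(\Pi^-,\chi),\qquad M_\chi=\cK(I_0,\chi),\qquad S_\chi=\cK(\Pi,\chi).\]

\subsection{Local cohomology}
For $\cF,\cF'\in\Db(\cX)$ put $\gHom(\cF,\cF')=\bigoplus_i\RHom(\cF,\cF'(i))$. This is a bounded complex with finitely generated cohomology over the graded ring
\[R=\bigoplus_{i\in\bbZ}H^0(\cX,\cO(i))=\bbC[\bbX]^{\SL_2}.\]
Choose a graded surjection $Q=Q_0[y_1,\dots,y_r,z_1,\dots,z_{r'}]\to R$, where $Q_0$ is a polynomial ring in degree zero, the $y$'s have positive degree and the $z$'s have negative degree. The unstable locus $\cZ^+=\cX\setminus\cX^+$ is cut out by the $y$'s, and $\cZ^-=\cX\setminus\cX^-$ by the $z$'s. Every $y$ vanishes on $\{\bx_1=0\}$ for weight reasons, and the Pl\"ucker coordinates have degree one, so $\cX^+$ is indeed the locus where $x$ is injective. \par
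Write $\Gamma_+$ and $\Gamma_-$ for derived local cohomology with respect to the $y$'s and the $z$'s, both on $\cX$ and for graded $Q$-modules. Thus
\[\RHom(\cF,\Gamma_\pm\cF')=\big(\Gamma_\pm\gHom(\cF,\cF')\big)_0 .\]
Put $\omega_Q=Q\,dy\,dz$ and $M^\dagger=\RHom_Q(M,\omega_Q)$. The following is an elementary case of the duality studied in \cite{Y2}.

\begin{lemma}\label{localduality}
Let $M$ be a bounded complex of graded $Q$-modules with finitely generated cohomology. Then $(\Gamma_-M)_i$ and $(\Gamma_+M)_i$ are perfect complexes over $Q_0$. The first vanishes for $i\ll0$ and the second for $i\gg0$. Up to shift, $(\Gamma_-M)_0$ and $(\Gamma_+M^\dagger)_0$ are dual over $Q_0$.
\end{lemma}
\begin{proof}
Evaluation followed by the residue in $y$ and $z$ gives a natural pairing. It suffices to check the claims for twists of $Q$. Up to shift, $\Gamma_-Q$ has the $Q_0$-basis $y^{u}z^{-u'-1}$ and $\Gamma_+\omega_Q$ has the dual basis $y^{-u-1}z^{u'}dy\,dz$, for multi-indices $u,u'\geq0$. Each degree contains finitely many basis elements, and the degrees are bounded as claimed.
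\end{proof}

\section{Cutting the strip}\label{cutsection}
\subsection{Cuts}
The \emph{strip} is the set $\Sigma=\{\chi:1\leq k(\chi)\leq K\}$. For $\Omega\subset\Sigma$ let $\cC_\Omega\subset\Db(\cX)$ be generated by the $P_\chi$ with $\chi\in\Omega$, and put $\cC=\cC_\Sigma$. The coordinates outside $I_0$ have nonnegative width, so Lemma \ref{koszul}(b) gives
\begin{equation}\label{outer}
M_\chi\in\cC^\perp\qquad\text{whenever }k(\chi)>K.
\end{equation}

We call $\chi$ an \emph{edge weight} if $2k(\chi)=N+h$. Edge weights exist only in the \emph{even case}, where $N+h$ and $\mu$ are even. In the \emph{odd case} all conditions involving edge weights or the index $l$ below are to be ignored.

\begin{defn}
For integers $v\leq l\leq v+\mu/2$, the \emph{cut} $\Omega_{v,l}$ is the set of $\chi\in\Sigma$ such that $\chi_2\geq v$, and $\chi_2\geq l+\beta$ if $\chi$ is an edge weight. We write $\cC_{v,l}$ for the corresponding category.
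\end{defn}

We attach to each $\chi\in\Sigma$ an object $T_\chi$, which will turn out to be its Serre dual up to a twist. If $\chi$ is not an edge weight, put $T_\chi=P_{\bar\chi}=P_\chi[-1]$. If $\chi$ is an edge weight, then by \eqref{numerics}
\[\chi^+:=\bar\chi-\gamma_{I_0}=\chi+(\mu/2,\mu/2)\]
is again an edge weight. Projecting a Koszul complex to its last term defines a triangle
\begin{equation}\label{Tdef}
M_{\chi^+}[-|I_0|]\to P_{\bar\chi}\to T_\chi .
\end{equation}
For $\varnothing\neq S\subsetneq I_0$, the weight $\chi^++\gamma_S$ has width strictly between $-K$ and $K$, and both of its entries are at least $\chi_2-\beta$. We conclude:
\begin{equation}\label{Tterms}
\parbox{0.85\textwidth}{for an edge weight $\chi$, the object $T_\chi$ is an iterated extension of a single shift of $P_{\chi^+}$ and of shifts of bundles $P_\psi$, where $\psi\in\Sigma$ is not an edge weight and $\psi_2\geq\chi_2-\beta$.}
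\end{equation}

\subsection{Moving a cut}
There are two elementary ways to shrink a cut.

\begin{proposition}\label{edgestep}
In the even case, suppose that $\Omega_{v,l}$ and $\Omega_{v,l+1}$ are both cuts, and let $\chi$ be the edge weight with $\chi_2=l+\beta$. Then $M_{\chi^+}$ is exceptional, and
\[\cC_{v,l}=\langle\cC_{v,l+1},M_{\chi^+}\rangle .\]
\end{proposition}
\begin{proof}
The hypothesis forces $\mu/2\geq1$, so $T_\chi\in\cC_{v,l+1}$ by \eqref{Tterms}. In view of \eqref{Tdef}, it is enough to show that for $\psi\in\Omega_{v,l}$ the complex $\RHom(M_{\chi^+},P_\psi)$ is one-dimensional if $\psi=\chi$ and zero otherwise. \par
By Lemma \ref{koszul}(c) we must count monomials in $\bx_2\cup\Pi^0\cup\Pi^+$ with $\bar\chi-\nu\in\{\psi,\bar\psi\}$. Since $k(\bar\chi)=-K$, such a monomial involves only $\Pi^0$, and $\psi=\chi-\nu$ is an edge weight. It belongs to $\Omega_{v,l}$ only for the monomial $1$.
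\end{proof}

\begin{proposition}\label{layerstep}
Suppose that $\Omega_{v,l}$ and $\Omega_{v+1,l}$ are both cuts. Then $\cC_{v,l}$ is obtained from $\cC_{v+1,l}$ by adjoining a semiorthogonal component $\cW_h$ on the right, and then $N-K-1$ exceptional objects on the left.
\end{proposition}
\begin{proof}
Put $k_0=N-K\geq 1$ and $k_1=k_0+h-1$. Then $k_1=K$ in the odd case and $k_1=K-1$ in the even case, and the weights to be adjoined are $(v+k,v)$ for $1\leq k\leq k_1$. Let $\cD_k$ be generated by $\cC_{v+1,l}$ and the $P_{(v+k',v)}$ with $k\leq k'\leq k_1$.

\smallskip\noindent\emph{Widths $k_0\leq k\leq k_1$.} Here we use the Koszul complex of $\bx_1$. On the subspace $\{\bx_1=0\}$, the coordinates whose weight has first entry zero are $\bx_2$ and those of weight $(0,d_j)$. They are eigenvectors for $B$, so they define a map $q:[\bbX_{\bx_1}/B]\to\cX_1$. Consider the functor
\[\Phi(-)=R\pi_*\big(q^*(-)\otimes L_{(v+N,0)}\big),\qquad \Phi\cO(i)=\cK(\bx_1,(v+N,i)).\]
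It is linear over the invariant ring, and $w$ restricts to the pullback of $\sum p_jf_j$. \par
Let $k_0\leq i-v\leq k_1$. The terms of $\Phi\cO(i)$ have weights $(v+j,i)$ for $0\leq j\leq N$. The term with $j=0$ occurs once and is a shift of $P_{(i,v)}$. The others have both entries at least $v+1$, and width greater than $-K$ and at most $N-k_0=K$. Width $K$ occurs only for $(v+N,v+k_0)$, and in the even case $v+k_0=v+\beta+\mu/2\geq l+\beta$. Hence all terms with $j\geq1$ lie in $\cC_{v+1,l}$. It follows that $\cD_{k_0}$ is generated by $\cC_{v+1,l}$ and these $h$ objects $\Phi\cO(i)$. \par
Monomials outside $\bx_1$ have weights with $\nu_1\geq0$. By Lemma \ref{koszul}(c), for every $i\in\bbZ$ we get $\RHom(\Phi\cO(i),\cC_{v+1,l})=0$. For $i'>v$, the monomials contributing to $\RHom(\Phi\cO(i),P_{(i',v)})$ are those of weight $(0,i-i')$. They lie in the $B$-submodule of functions pulled back along $q$, and the quotient by this submodule contributes nothing. Therefore the right adjoint $\Phi^R$ sends $P_{(i',v)}$ to a shift of $\cO(i')$, and it kills $\cC_{v+1,l}$. \par
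For $k_0\leq i'-v\leq k_1$ it follows that $\Phi^R\Phi\cO(i')$ is a shift of $\cO(i')$. In particular the algebra $\on{Ext}^*(\Phi\cO(i'),\Phi\cO(i'))$ is free of rank one over $H^0(\cX_1,\cO)$. It is then generated by its identity, which means that the unit $\cO(i')\to\Phi^R\Phi\cO(i')$ is an isomorphism. So $\Phi$ is fully faithful on $\cW_h$, and $\cD_{k_0}=\langle\cC_{v+1,l},\Phi\cW_h\rangle$.

\smallskip\noindent\emph{Widths $1\leq k<k_0$.} Here we use the Koszul complex of $\Pi$. Let $\chi=(v+k,v)$. The terms of $S_\chi$ have widths in $[k-h,k+h]\subset[-k_1,k_1]$. For $S\neq\varnothing$, either both entries of $\chi+\gamma_S$ are at least $v+1$, or $\chi+\gamma_S=(v+k',v)$ with $k'>k$. So all terms other than $P_\chi$ lie in $\cD_{k+1}$. \par
Monomials in $\bx_1\cup\bx_2$ can only lower the entries of $\chi$. Lemma \ref{koszul}(b) gives $\RHom(P_\chi,S_\chi)=\bbC$ and $\RHom(\cD_{k+1},S_\chi)=0$. Thus $S_\chi$ is exceptional and $\cD_k=\langle S_\chi,\cD_{k+1}\rangle$.
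\end{proof}

\subsection{Cuts have finite global dimension}
The components in Proposition \ref{layerstep} appear on opposite sides, so it does not show that cuts are admissible. This needs a separate argument.

\begin{proposition}\label{rightadm}
The subcategory $\cC_{v,v}\subset\Db(\cX)$ is right admissible.
\end{proposition}
\begin{proof}
After twisting we may take $v=1$. We must show that $\cD=\langle\cC_{1,1}^\perp,\cC_{1,1}\rangle$ contains every $P_\chi$. Throughout, orthogonality is checked with Lemma \ref{koszul}(b), and objects are expressed through others using Lemma \ref{koszul}(a).

\smallskip\noindent\emph{Step 1: $H_\chi\in\cD$ if $\chi_2\geq1$ and $k(\chi)\geq h-K$.} We divide these weights into four types.
\begin{enumerate}[(i)]
\item $k(\chi)>K$. By \eqref{outer}, $M_\chi\in\cC_{1,1}^\perp$. It expresses $H_\chi$ through the $H_{\chi-(j,0)}$ with $1\leq j\leq N$. Their widths are at least $K+1-N\geq h-K$.
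\item $\chi$ is an edge weight with $\chi_2\leq\beta$. Then $\cK(I_0\cup\Pi^0,\chi)\in\cC_{1,1}^\perp$, since $\chi\notin\Omega_{1,1}$ and the remaining coordinates have positive width. It expresses $H_\chi$ through the other $H_{\chi-(j,0)+\gamma_S}$ with $0\leq j\leq N$ and $S\subset\Pi^0$. Their widths are at least $K-N=h-K$, and each has smaller width or larger second entry than $\chi$.
\item $\chi_1\leq0$. Then $S_\chi\in\cC_{1,1}^\perp$. It expresses $H_\chi$ through the $H_{\chi+\gamma_S}$ with $\varnothing\neq S\subset\Pi^0\cup\Pi^+$, whose widths are at least $k(\chi)$. If the second entry is unchanged, then the first has increased and is at most $D$, so the new width is at most $D-1<K$.
\item All remaining $\chi$. The terms $P_\psi$ of $H_\chi$ have positive entries and $|k(\psi)|\leq K$. If $\psi$ is an edge weight, then $\psi=\chi$ and $\psi_2\geq1+\beta$. If $\bar\psi$ is an edge weight, then $\psi=\chi+(\beta,\alpha)$ and $\psi_1\geq1+\beta$. So $H_\chi\in\cC_{1,1}$.
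\end{enumerate}
For $\chi_2\gg0$ only types (i) and (iv) occur, and we induct on the width. We then use descending induction on $\chi_2$. For fixed $\chi_2$, type (iii) reduces to type (iv) by induction on $-\chi_1$. After that, types (i) and (ii) follow by induction on the width.

\smallskip\noindent\emph{Step 2: $\cC\subset\cD$.} Let $\chi\in\Omega_{0,0}$. If $\chi_2\geq1$, then $H_\chi\in\cD$ by Step 1. If $\chi_2=0$, let $J\subset\Pi$ be the set of coordinates with $b>0$. Then $\cK(J,\chi)\in\cC_{1,1}^\perp$, and it expresses $H_\chi$ through the $H_{\chi+\gamma_S}$ with $\varnothing\neq S\subset J\setminus\Pi^-$. Step 1 applies to these, so again $H_\chi\in\cD$. \par
The terms of $H_\chi$ other than $P_\chi$ have positive entries and widths in $[1-h,K-1]$. As $h\leq K$, they lie in $\cC_{1,1}$. Hence $\cC_{0,0}\subset\cD$. Twisting gives $\cC_{u,u}\subset\langle\cC_{u+1,u+1}^\perp,\cC_{u+1,u+1}\rangle$ for every $u$, and by induction $\cC_{u,u}\subset\cD$ for all $u\leq0$.

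\smallskip\noindent\emph{Step 3.} If $k(\chi)>K$, then $2k(\chi)>N+h$. So the terms of $M_\chi\in\cC^\perp$ other than $P_\chi$ have width less than $k(\chi)$ in absolute value, and induction on the width finishes the proof.
\end{proof}

By a \emph{module} over a cut $\Omega$ we mean a covariant or contravariant linear functor from the category $\{P_\chi\}_{\chi\in\Omega}$ to vector spaces. Perfect complexes of modules are exactly those of the form $\RHom(\cF,P_\bullet)$ or $\RHom(P_\bullet,\cF)$ with $\cF\in\cC_\Omega$.

\begin{corollary}\label{regular}
Over any cut $\Omega$, a bounded complex of modules with finitely generated cohomology is perfect. In particular $\cC_\Omega\subset\cC$ is admissible on both sides.
\end{corollary}
\begin{proof}
A cut is a finite union of rays $\chi+\bbZ_{\geq0}(1,1)$. Hence covariant and contravariant modules are modules over the noetherian rings $R_{\geq0}$ and $R_{\leq0}$ respectively. Those defined by objects of $\Db(\cX)$ have finitely generated cohomology over these rings. So submodules of finitely generated modules are finitely generated, and both claims follow once the global dimension is finite. \par
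The category $\{P_\chi\}_{\chi\in\Omega}$ is nonnegatively graded by polynomial degree, with semisimple degree zero part. Its minimal bimodule resolution is governed by the Tor groups between the simple modules at the vertices. It therefore suffices to bound the projective dimensions of these simple modules on one side. \par
Let $\Omega=\Omega_{v,v}$. The contravariant simple module at $\chi$ is represented by the restriction of $P_\chi$ to the origin of $\bbX$, so it is perfect by Proposition \ref{rightadm}. For a uniform bound, note that Step 3 above gives it a finite resolution over the whole strip. These resolutions can be chosen compatibly with twisting, and they involve only $\Omega$ once $\chi_2\gg0$. This leaves finitely many $\chi$. \par
Now pass from $\Omega_{v,l}$ to $\Omega_{v,l+1}$ by removing an edge weight $\chi$. We restrict the resolutions of the covariant simple modules. The only term which is no longer projective is $\on{Hom}(P_\chi,-)$, and its restriction is perfect by Proposition \ref{edgestep}.
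\end{proof}

\section{Comparing the two quotients}\label{comparesection}
\subsection{Windows}
Let $\cC^\pm\subset\Db(\cX^\pm)$ be generated by the restriction of $\cC$. This agrees with the definition of $\cC^-$ in the introduction. The variety $\cX^+$ is smooth and $\cO(1)$ is ample on it, so $\cC^+=\Db(\cX^+)$.

\begin{lemma}\label{support}
Let $\cF\in\cC$. If $\RHom(P_\chi,\cF)=0$ for all $\chi\in\Sigma$ with $\chi_2\gg0$, then $\cF$ is supported on $\cZ^-$. If $\RHom(\cF,P_\chi)=0$ for all such $\chi$, then $\cF$ is supported on $\cZ^+$.
\end{lemma}
\begin{proof}
In the first case each $\gHom(P_\chi,\cF)$ with $\chi\in\Sigma$ vanishes in very negative degrees. As $\cF\in\cC$, so does $\gHom(\cF,\cF)$. Thus a power of each $z$ kills the identity of $\cF$. In the second case $\gHom(\cF,\cF)$ vanishes in very positive degrees, and we use the $y$'s.
\end{proof}

For a cut $\Omega$ define
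\[\cG^-_\Omega=\{\cF\in\cC_\Omega:\RHom(\cC_\Omega,\Gamma_-\cF)=0\},\qquad
\cG^+_\Omega=\{\cF\in\cC_\Omega:\RHom(\cF,\Gamma_+\cC_\Omega)=0\}.\]

\begin{proposition}\label{windows}
Restriction gives equivalences $\cG^\pm_\Omega\simeq\cC^\pm$.
\end{proposition}
\begin{proof}
Full faithfulness follows from the local cohomology triangle, and the images are thick. By Corollary \ref{regular} and Lemma \ref{support}, every object of $\cC$ agrees on $\cX^-$ with an object of $\cC_\Omega$, and likewise on $\cX^+$. So it suffices to show that the restriction of each $\cF\in\cC_\Omega$ lies in the image. \par
By Lemma \ref{localduality}, the complex of modules $\RHom(P_\bullet,\Gamma_-\cF)$ is nonzero at only finitely many weights of $\Omega$, and at each of them it is perfect over $Q_0$. By Corollary \ref{regular} it is represented by some $\cF'\in\cC_\Omega$, which comes with a map to $\Gamma_-\cF$. Lemma \ref{support} gives $\Gamma_-\cF'=\cF'$. Hence the cone of $\cF'\to\cF$ lies in $\cG_\Omega^-$ and agrees with $\cF$ on $\cX^-$. \par
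In the same way, $\RHom(\cF,\Gamma_+P_\bullet)$ is corepresented by some $\cF''\in\cC_\Omega$ supported on $\cZ^+$. The fiber of $\cF\to\cF''$ lies in $\cG^+_\Omega$ and agrees with $\cF$ on $\cX^+$.
\end{proof}

\subsection{Serre duality on the strip}
\begin{proposition}\label{serre}
For $\chi\in\Sigma$ and $\cF\in\cC$ there is an isomorphism, up to shift,
\[\gHom(P_\chi,\cF)^\dagger\simeq\gHom(\cF,T_\chi(-m)).\]
It preserves the grading by powers of $\cO(1)$.
\end{proposition}
\begin{proof}
Let $\SL_2$ act on $\bbX\times\bbP^1$, linearized by $\cO_{\bbP^1}(1)$. By the Hilbert--Mumford criterion there are no strictly semistable points, and the unstable locus in the fiber over the fixed point of $B$ is $\bbX_{I_0}$. So
\[Y=\big[(\bbX\setminus\bbX_{I_0})/(B\cap\SL_2)\big]\]
is a smooth Deligne--Mumford stack, proper over $\on{Spec}R$. Equivariantly for $G/\SL_2$, its canonical bundle is $\omega_\pi(-m)$. Grothendieck duality gives, up to shift,
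\begin{equation}\label{GD}
\RHom_Y(P_\chi,\cF)^\dagger\simeq\RHom_Y(\cF,P_\chi\otimes\omega_\pi(-m)).
\end{equation}
We compare both sides with morphisms on $\cX$. The local cohomology of $L_\xi$ along $\bbX_{I_0}$ has an exhaustive increasing filtration with factors $\cO_{\bbX_{I_0}}\otimes L_{\xi-\gamma_{I_0}-\nu}[-|I_0|]$, where $\nu$ runs over the weights of monomials in $I_0$. These push forward to shifts of $M_{\xi-\gamma_{I_0}-\nu}$. The width of this weight is at least $k(\xi)+N+h$, with equality only for the monomial $1$. By \eqref{outer}, factors of width greater than $K$ receive no maps from $\cC$. \par
For $\psi\in\Sigma$, the bundle $\pi^*P_\psi$ is filtered by $L_\xi$ with $k(\xi)\geq2-K$. No local cohomology contributes, so the left side of \eqref{GD} is $\gHom(P_\chi,\cF)^\dagger$. \par
The bundle $\pi^*P_\chi\otimes\omega_\pi$ is filtered by $L_\xi$ with $k(\xi)\geq-k(\chi)$. Equality holds only for the subbundle $L_{\bar\chi}$, whose inclusion induces an isomorphism on $R\pi_*$. If $\chi$ is not an edge weight, then $N+h-k(\chi)>K$ and again nothing contributes. If $\chi$ is an edge weight, the only contribution is the first factor for $L_{\bar\chi}$. Its map to $L_{\bar\chi}$ is the projection of the Koszul complex to its last term, and it pushes forward to the first map in \eqref{Tdef}. In both cases the right side of \eqref{GD} is $\gHom(\cF,T_\chi(-m))$.
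\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{flipthm}]
Put $\Omega=\Omega_{0,0}$ and $\Omega'=\Omega_{-m,-\epsilon}$. In the even case $-\epsilon=-m+\mu/2$, so $\Omega'$ is a cut. By the definition of $T_\chi$ and by \eqref{Tterms}, the objects $T_\chi(-m)$ with $\chi\in\Omega$ generate $\cC_{\Omega'}$. By Lemma \ref{localduality} and Proposition \ref{serre}, the perfect complexes $\RHom(P_\chi,\Gamma_-\cF)$ and $\RHom(\cF,\Gamma_+T_\chi(-m))$ are dual over $Q_0$ up to shift. We obtain two descriptions of one category:
\[\cS:=\{\cF\in\cC:\RHom(\cC_\Omega,\Gamma_-\cF)=0\}=\{\cF\in\cC:\RHom(\cF,\Gamma_+\cC_{\Omega'})=0\}.\]
Proposition \ref{windows} now reads
\[\cC_\Omega\cap\cS\simeq\cC^-,\qquad \cC_{\Omega'}\cap\cS\simeq\Db(\cX^+).\]

The union $\Omega''=\Omega\cup\Omega'=\Omega_{-m,\min(-\epsilon,0)}$ is also a cut. Put $\cL=\cC_{\Omega''}\cap\cC_\Omega^\perp$. Its objects are supported on $\cZ^-$ by Lemma \ref{support}, so $\cL\subset\cS$ by the first description. Hence
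\begin{equation}\label{bigsod}
\cC_{\Omega''}\cap\cS=\langle\cL,\ \cC_\Omega\cap\cS\rangle .
\end{equation}

We next decompose $\cL\simeq\cC_{\Omega''}/\cC_\Omega$. We can pass from $\Omega''$ to $\Omega$ through cuts, raising $v$ a total of $m$ times and $l$ a total of $\max(\epsilon,0)$ times. Indeed, in the even case we raise $v$ whenever $v<\min(l,0)$, and raise $l$ otherwise. This preserves $0\leq l-v\leq\mu/2$ if $\mu>0$, while if $\mu=0$ no steps are needed. By Propositions \ref{edgestep} and \ref{layerstep} and by \eqref{quot}, $\cL$ decomposes into $m$ copies of $\cW_h$ and $m(N-K-1)+\max(\epsilon,0)$ exceptional objects. Lemma \ref{rankone} splits each $\cW_h$ into $\cW_D$ and $h-D$ exceptional objects. Since $N-K+h=\lceil(N+h)/2\rceil$, there are $e$ exceptional objects in all. \par
If $\epsilon\geq0$, then $\Omega''=\Omega'$ and \eqref{bigsod} is the required decomposition. Suppose that $\epsilon<0$. Proposition \ref{edgestep} gives $\cC_{\Omega''}=\langle\cC_{\Omega'},\cN\rangle$, where $\cN$ is generated by the exceptional collection of the $M_{\chi^+}$ for edge weights with $\beta\leq\chi_2<\beta-\epsilon$. These objects lie in $\cC_\Omega$ by \eqref{Tdef} and \eqref{Tterms}. They are supported on $\cZ^+$ and left orthogonal to $\cC_{\Omega'}$, so they lie in $\cS$ by its second description. Thus $\cN$ is contained in the second component of \eqref{bigsod}. Passing to right orthogonals of $\cN$ gives
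\[\cC_{\Omega'}\cap\cS=\langle\cL,\ \cC_\Omega\cap\cS\cap\cN^\perp\rangle ,\]
as required. Every functor used is linear over the invariant ring. \par
Finally suppose that $c=0$, so that $\epsilon\geq0$ and $\Pi^0=\varnothing$. All coordinates on $\bbX_{I_0}$ then have positive width, so every $z$ vanishes there, and every $M_\chi$ restricts to zero on $\cX^-$. The induction in Step 3 of Proposition \ref{rightadm} shows that $\cC^-$ contains every $P_\chi$. Hence $\cC^-=\Db(\cX^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{linescor}]
Apply $\MF$ to Theorem \ref{flipthm}, and identify the terms by Theorem \ref{isik} and Lemma \ref{rankone}. For the corollary take all $t_j=0$. Then $\sum_\Pi a=\sum_j\binom{d_j+1}{2}$, and $c=0$ if every $d_j$ is odd. If $m=0$, then $e=0$.
\end{proof}

\section{Examples}\label{examples}
For the variety of lines on a complete intersection, the invariants are
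\[h=\sum_j\Big\lfloor\frac{(d_j+1)^2}{4}\Big\rfloor,\qquad c=\sum_{d_j\text{ even}}\frac{d_j}{2},\qquad D=\sum_jd_j .\]
For instance, the lines on a general quartic in $\bbP^{10}$ form a Fano variety of dimension $13$ and index one. Its derived category consists of $\Ku(X)$, four exceptional objects and $\cA$. \par
Each multidegree gives one Calabi--Yau case, and the table lists several. Whenever $\epsilon=0$ we have $\Db(F_1(X))\simeq\cA$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
multidegree & $(2,2)$ & $(3)$ & $(2,2,2)$ & $(2,3)$ & $(4)$ & $(3,3)$ & $(5)$\\\hline
$N$ & $6$ & $6$ & $9$ & $9$ & $10$ & $12$ & $15$\\
$\dim F_1(X)$ & $2$ & $4$ & $5$ & $7$ & $11$ & $12$ & $20$\\
$\epsilon$ & $-1$ & $0$ & $0$ & $0$ & $-1$ & $0$ & $0$
\end{tabular}
\end{center}

The model $(\cX^-,w)$ also explains why a symmetric square appears for cubics. Let $X=\{f=0\}$ be a hypersurface of degree $d\geq3$. The Fermat form $u_1^d+u_2^d\in\Sym^dU$ has stabilizer $(\bbZ/d)^2\rtimes\bbZ/2$, and over it the potential is $f(x_1)+f(x_2)$. This is the model for $\Sym^2\Ku(X)$ used in \cite{KS}. For $d=3$ the orbit of the Fermat form is open. For larger $d$, the model for $\Sym^2\Ku(X)$ is a single fiber of a family over the $(d-3)$-dimensional moduli space of binary forms, and it is the total space which enters $\Db(F_1(X))$.

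\begin{remark}
We close with three numerical comparisons, none of which is used in the proofs.
\begin{itemize}
\item For two quadrics in $\bbP^{2g+1}$ with $g\geq3$, we have $m=2g-4$ and $e=\binom{m+1}{2}-1$. These are the multiplicities of the hyperelliptic curve and of the point in \cite[Conjecture A]{BBF} for lines, with $\cA$ in the place of the symmetric square of the curve.
\item For $\cE=\cO(1)^{\oplus6}$ on $\Gr(2,6)$, the zero locus is a K3 surface and $\epsilon=-3$. So $\cA$ consists of the K3 category and three exceptional objects, as does the derived category of a Pfaffian cubic fourfold.
\item For $\cE=\Sym^5\cU^\vee$, Theorem \ref{flipthm} forces $K_0(\cX^-)$ to have rank $\binom N2-5m-e=3N+60$. This agrees with the orbifold Euler characteristic of the fixed locus for the scaling of $x$. That locus consists of $\bbP^{N-1}$, a $\bbZ/2$-gerbe over $\bbP^{N-1}$, and a $\bbZ/5$-gerbe over the moduli stack of stable binary quintics, which contribute $N$, $2N$ and $5\cdot12$.
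\end{itemize}
\end{remark}

\begin{thebibliography}{SVdB}
\bibitem[ADS]{ADS} N. Addington, W. Donovan and E. Segal, \emph{The Pfaffian--Grassmannian equivalence revisited}, Algebr. Geom. 2 (2015).
\bibitem[BFK]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).
\bibitem[BBF+]{BBF} P. Belmans, J. Bose, S. Frei, B. Gould, J. Hotchkiss, A. Lamarche, J. Petok, C. Rodriguez Avila and S. Shah, \emph{On decompositions for Fano schemes of intersections of two quadrics}, arXiv:2403.12517.
\bibitem[BFR]{BFR} P. Belmans, L. Fu and T. Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc. 125 (2022).
\bibitem[BO]{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.
\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
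\bibitem[HLK]{HLK} D. Halpern-Leistner and K. Kemboi, \emph{Full exceptional collections of vector bundles on rank-two linear GIT quotients}, arXiv preprint (2022).
\bibitem[HLS]{HLS} D. Halpern-Leistner and S. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).
\bibitem[Isi]{Isik} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).
\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. 61 (2002).
\bibitem[KS]{KS} K. Kemboi and E. Segal, \emph{The Fano of lines, the Kuznetsov component, and a flop}, arXiv:2506.20559.
\bibitem[Kuz]{Kuz} A. Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, Proc. Lond. Math. Soc. 97 (2008).
\bibitem[Orl]{Orlov} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. 270 (2009).
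\bibitem[PT]{PT} T. P\u{a}durariu and Y. Toda, \emph{Categorical and K-theoretic Donaldson--Thomas theory of $\bbC^3$ (part I)}, arXiv:2207.01899.
\bibitem[Pre]{Preygel} A. Preygel, \emph{Thom--Sebastiani and duality for matrix factorizations}, arXiv:1101.5834.
\bibitem[RS]{RS} J. V. Rennemo and E. Segal, \emph{Hori-mological projective duality}, Duke Math. J. 168 (2019).
\bibitem[Sha]{Shah} S. Shah, \emph{Flips for spaces of quadrics on del Pezzo varieties}, arXiv:2602.07366.
\bibitem[\v{S}VdB]{SVdB} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).
\bibitem[Ye1]{Y1} W.-K. Yeung, \emph{Weight truncation for wall-crossings in birational cobordisms}, arXiv:2001.10431.
\bibitem[Ye2]{Y2} W.-K. Yeung, \emph{Grothendieck duality and Greenlees--May duality on graded rings}, arXiv:2001.08795.
\end{thebibliography}
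\end{document}
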